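# A volume bound for periodic hypersurfaces and embedded lifts from the shape invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torus $S^1(a)\times S^1(M)$ can be moved into every ball of capacity greater than $3a$, however large $M$ is. We show that the hypersurface $S^1(a)\times D(M)$ which it bounds cannot. Although it has measure zero, it obeys the volume constraint of the solid polydisk. More generally, we bound the area of the leaf space of any hypersurface in a $4$-ball that is fibered by closed characteristics of action $a$. In a general domain the largest possible area is asymptotic to $\mathrm{Vol}/a$ as $a\to0$. It follows that a vertical path in the shape invariant has an embedded lift only up to a length determined by the volume, whereas arbitrarily long paths that are nowhere vertical have embedded lifts in a fixed ball. We also obtain embedding obstructions for toric domains of arbitrarily small volume, and a return time estimate for Lagrangian annuli.

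## 1. Notation

Points of $\mathbb R^4=\mathbb C^2$ are written $(w,z)$, with $z=x+iy$. The standard symplectic form is $\omega=d\lambda$, and the moment map is
$$\mu(w,z)=(r,s)=(\pi|w|^2,\pi|z|^2).$$
The closed disk of area $a$ is $D(a)$, and $S^1(a)=\partial D(a)$. We put $L(r,s)=S^1(r)\times S^1(s)$ and $X_\Omega=\mu^{-1}(\Omega)$. The open ball $B^4(R)=\{r+s<R\}$ has volume $R^2/2$. The symbol $U\hookrightarrow V$ means that some Hamiltonian diffeomorphism of $\mathbb R^4$ takes $U$ into $V$.

Following [HZ1], $\mathcal L(X)$ is the space of tori in $X$ that are Hamiltonian isotopic in $\mathbb R^4$ to a product torus. If $L$ is isotopic to $L(r,s)$ with $r\le s$, we set $\mathcal P(L)=(r,s)$; this is well defined by [Che]. The image of $\mathcal P$ is the reduced shape invariant of $X$.

Finally, let $k_d=d(d+3)/2$, and define $\mathsf m(0,R)=R$ and
$$\mathsf m(a,R)=\max_{d\ge1}\,\{dR-a\,k_{d-1}\}\ \le\ \frac{R^2}{2a}-\frac R2+\frac{9a}{8}\qquad(a>0).$$

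## 2. Introduction

A Lagrangian torus need not respect the volume of the polydisk on which it lies. Hind and Opshtein [HO] proved that $L(r,s)\hookrightarrow B^4(R)$ whenever $3r<R$, for every $s$. Hind and Zhang [HZ1] then studied families of tori, and realized arbitrarily long paths in this strip of the shape invariant by Lagrangian isotopies inside the ball.

Nothing in these results requires different tori to be disjoint. Hind and Kerman [HK1] asked how many disjoint tori with integer periods a bounded domain can hold. Product tori give a number proportional to the volume, and we know of no upper bound for a large ball.

This paper answers the continuous form of the question, in which the disjoint tori sweep out a hypersurface and have a period in common. The volume constraint then returns, with the asymptotically sharp constant. The discrete question of [HK1] is not settled here.

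### 2.1. Periodic hypersurfaces

**Definition 2.1.** A connected embedded hypersurface $Y\subset\mathbb R^4$, not assumed closed, is *periodic* if its characteristics are the fibers of a smooth circle bundle $Y\to\Sigma$. The form $\omega$ descends to $\Sigma$, and the *area* of $Y$ is the total area of $\Sigma$. The *action* of $Y$ is $|\int_\gamma\lambda|$ for a fiber $\gamma$.

The action does not depend on the fiber, since any two fibers are joined by an annulus on which $\omega$ vanishes. The basic example is $S^1(a)\times D(M)$, with action $a$ and area $M$. For a closed hypersurface, Stokes' theorem relates $aM$ to the enclosed volume. A hypersurface with boundary encloses nothing, but a bound holds all the same.

**Theorem 2.2.** *A periodic hypersurface in $B^4(R)$ with action $a$ and area $M$ satisfies*
$$M\le\mathsf m(a,R).$$
*In particular $aM\le\mathrm{Vol}(B^4(R))$ if $R\ge 9a/4$.*

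For an open set $X$, let $M_X(a)$ be the supremum of the areas of periodic hypersurfaces of action $a$ in $X$.

**Theorem 2.3.** *Let $X\subset\mathbb R^4$ be a bounded connected open set whose boundary has measure zero. Then*
$$\lim_{a\to0}\ a\,M_X(a)=\mathrm{Vol}(X).$$

So, asymptotically, one face of a long polydisk is exactly as hard to embed as the whole polydisk.

### 2.2. Embedded path lifting

**Definition 2.4.** An *embedded lift* to $X$ of a path $\gamma:[0,1]\to\{0<r<s\}$ is an embedding $F:[0,1]\times T^2\to X$ such that each $L_t=F(\{t\}\times T^2)$ lies in $\mathcal L(X)$ and $\mathcal P(L_t)=\gamma(t)$.

Unlike [HZ1], we put no condition on the initial torus.

**Theorem 2.5.**

(I) *If the vertical segment $\{r\}\times[s_0,s_1]$ has an embedded lift to $B^4(R)$, then $s_1-s_0\le\mathsf m(r,R)$.*

(II) *Every smooth path $(r(t),s(t))$ with $0<r\le1$, $s\ge50$ and $r'\ne0$ has an embedded lift to $B^4(50)$.*

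The constant $50$ is not optimized. The point is the discontinuity. By (I), the segment $\{1\}\times[50,s_1]$ has no embedded lift to $B^4(50)$ once $s_1\ge1300$. By (II), it acquires one for every $s_1$ after an arbitrarily small tilt.

### 2.3. Symplectic embeddings and chords

**Corollary 2.6.** *If $\Omega$ contains a segment $\{a\}\times[s_0,s_0+M]$ and $X_\Omega\hookrightarrow B^4(R)$, then $M\le\mathsf m(a,R)$.*

**Example 2.7.** (1) Let $\Omega$ be the $\epsilon$-neighborhood in $\mathbb R^2_{\ge0}$ of $([0,a]\times\{0\})\cup(\{a\}\times[0,M])$.

- The volume of $X_\Omega$ tends to zero with $\epsilon$.
- It lies in a cylinder of capacity $a+\epsilon$, which bounds all its normalized capacities.
- Each of its product tori can be moved into $B^4(3a+3\epsilon)$.

Nevertheless, for large $M$ it fits into no ball of capacity less than $\sqrt{2aM}$.

(2) Let $M\ge3a$, and let $\Omega$ be a small star-shaped neighborhood of the triangle with vertices $(0,0)$, $(a,0)$, $(a,M)$. Then $X_\Omega$ has volume close to $aM/2$, so it can never fill much more than half of a ball.

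**Corollary 2.8.** *Let $H$ be an autonomous Hamiltonian with compact support in $B^4(R)$. Let $\Lambda\cong S^1\times[h_0,h_1]$ be an embedded Lagrangian annulus in $B^4(R)$ on which $H$ equals the second coordinate, and let $a$ be the action of its level circles. If $T(h_1-h_0)>\mathsf m(a,R)$, then $\phi_H^t(\Lambda)\cap\Lambda\neq\emptyset$ for some $t\in(0,T]$.*

### 2.4. Related work

The shape invariant has recently been computed for further toric domains by Hind and Kerman [HK2] and by Hind and Zhang [HZ2], using intersection theorems for product tori. Obstructions for solid polydisks that go beyond ECH capacities were found in [HL, Hu1], and [HZ2] contains further ones. Theorem 2.2 assumes only that one face of the polydisk is embedded.

For discrete packings, Faisal [Fa] proved that the monotone fiber of a monotone toric manifold is a maximal integral packing. Polterovich and Shelukhin [PS] found displaceable tori in $S^2\times S^2$ with finite packing number. Infinite packings by irrational tori exist [BS, Sm]; see also [BCC].

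Corollary 2.8 is modeled on Mohnke's proof of the chord conjecture [Mo]. That proof treats circles of action zero by applying Chekanov's displacement theorem to a torus in the flow-out. For nonzero action that torus gives no bound, because of [HO].

Several tools are borrowed. Forcing area by point constraints goes back to Gromov [Gr] and underlies Hutchings' elementary capacities [Hu2]. The index count in subsection 4.1 follows the pattern of [CM, DGI]. The tori in Section 5 are a variant of the rolled up tori of [HO, HZ1].

The new ingredient is in subsections 4.2 and 4.3. For a suitable almost complex structure, a moving holomorphic curve cannot change its linking number with the characteristics of $Y$ unless it has area about $M$ near $Y$. As long as this linking number is zero, each point constraint on a spanning disk costs area about $a$.

## 3. Background and preliminary

We regard $B^4(R)$ as the complement of a line $\ell_\infty$ in $\mathbb CP^2$, where lines have area $R$. All almost complex structures are compatible with $\omega$.

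### 3.1. Holomorphic cycles

A *$J$-cycle of degree $d$* is a finite sum of closed irreducible $J$-holomorphic curves, with positive integer coefficients, in the class $d[\ell_\infty]$. Its area is $dR$. By positivity of intersections [Gr, Mc1], it contains any $J$-holomorphic line that it meets in $d+1$ points.

Cycles *converge* if they converge as currents and their supports converge in the Hausdorff metric. The area in an open set is lower semicontinuous under this convergence.

We use the following standard fact [Gr, Mc2]. For generic $J$, the number of embedded degree $d$ curves through $k_d$ generic points is odd, and for a generic path of such data these curves form a compact one-dimensional cobordism. Compactness holds because every other type of cycle occurs in codimension at least two.

**Lemma 3.1.** *Let $J$ be arbitrary, and let $\mathbf x(t)$, $t\in[0,1]$, be a path of $k_d$-tuples of distinct points. There is a compact connected set $\mathcal C$ of pairs $(t,C)$, with $C$ a $J$-cycle of degree $d$ through $\mathbf x(t)$, which projects onto $[0,1]$.*

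*Proof.* Approximate $(J,\mathbf x(t))$ by generic paths. By parity, each of the resulting cobordisms contains an arc from $t=0$ to $t=1$. Pairs consisting of a current of bounded mass and a closed subset of $\mathbb CP^2$ form a compact metrizable space. So a subsequence of the arcs has a Hausdorff limit, and this limit is connected. By Gromov compactness it consists of $J$-cycles through the required points. ∎

**Lemma 3.2.** *Fix $m\in\mathbb N$ and $b,\epsilon>0$. If $\delta>0$ is small enough, every closed complex curve in $B^4(b)$ through the $m(m+1)/2$ points*
$$\delta\,(u,v),\qquad u,v\in\mathbb Z_{\ge0},\quad u+v<m,$$
*has area at least $mb-\epsilon$.*

*Proof.* Otherwise, by Bishop's compactness theorem, a sequence of counterexamples with $\delta\to0$ converges to an analytic cycle $C_0$ of area at most $mb-\epsilon$. Near the origin, in suitable linear coordinates, the curves are cut out by Weierstrass polynomials $f_\delta$ converging to that of $C_0$.

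The divided differences of $f_\delta$ on the grid vanish in every order $(u,v)$ with $u+v<m$. They converge to the corresponding Taylor coefficients of the limit. So $C_0$ has multiplicity at least $m$ at the origin, and Lelong's inequality gives it area at least $mb$. ∎

### 3.2. Symplectic field theory

We use neck stretching and the compactness theorem of [BEHWZ]. Consider a punctured sphere $u$ in a four-dimensional cobordism, with $q$ ends, all negative and nondegenerate. Its index is
$$\mathrm{ind}(u)=q-2+2c_\tau(u)-\sum_{\text{ends}}\mathrm{CZ}_\tau. \tag{1}$$
Here $\tau$ is a trivialization along the ends and $c_\tau$ is the relative Chern number. For generic $J$, simple curves have nonnegative index, and those of index zero form a countable set. Near a puncture, a curve converges exponentially to a trivial cylinder [HWZ].

## 4. Obstructions to embedded lifts

Throughout, $B_1,\dots,B_n\subset B^4(R)$ are disjoint closed round balls of capacities $b_1,\dots,b_n$. They are needed only for Theorem 2.3, and $n=0$ is allowed.

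### 4.1. Preparations

Let $Q\subset\mathbb C$ be the closed square of area $M$ centered at $0$, and put
$$\Gamma(a,M)=\big(S^1(a)\times Q\big)\cup\big(D(a)\times\{0\}\big).$$
We first show that a large periodic hypersurface can always be completed to such a set.

**Proposition 4.1.** *Let $Y\subset B^4(R)\setminus\bigcup B_i$ be periodic, with action $a$ and area $M>R$. Then $a>0$, and for every $M'<M$ a neighborhood of $\Gamma(a,M')$ embeds symplectically in $B^4(R)$. If $\sqrt{b_i'}+\sqrt a\le\sqrt{b_i}$, the image can be taken disjoint from the balls of capacity $b_i'$ concentric with the $B_i$.*

*Proof.* **Step 1: a neighborhood with two short orbits.** Choose $M''$ with $\max\{M',R\}<M''<M$. The leaf space is connected, so it contains a closed disk of area $M''$. Near the preimage of this disk, the coisotropic neighborhood theorem [Go] gives coordinates $(p,\theta,z)$, with $\theta\in\mathbb R/\mathbb Z$, in which
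$$\omega=dp\wedge d\theta+dx\wedge dy,\qquad Y=\{p=0\}.$$
Orient $\theta$ so that $\int\lambda=a+p$ on the $\theta$-circles at level $p$.

For small $\epsilon$, with $\epsilon/M''$ irrational, set
$$N=\{p^2/\epsilon^2+\pi|z|^2/M''\le1\}.$$
The primitive $p\,d\theta+\frac12(x\,dy-y\,dx)$ restricts to a Morse–Bott contact form $\alpha$ on $\partial N$.

The circles $e_\pm=\{p=\pm\epsilon,\ z=0\}$ are Reeb orbits of action $\epsilon$. Their linearized return maps rotate the $z$-plane positively through $\epsilon/2M''$ of a full turn.

Any other simple closed orbit winds $(n_1,n_2)$ times in $(\theta,\arg z)$, with $n_2\ge1$. The vector $(n_1,n_2)$ is an outward normal of the convex region $\{p^2/\epsilon^2+s/M''\le1\}$. So the action is the maximum of $n_1p+n_2s$ on that region, which is at least $M''>R$.

Let $\tau$ be the trivialization of the tangent bundle over $N$ given by $\partial_p,\partial_x$. We have shown that all orbits of action at most $R$ are covers of $e_\pm$, and that they have $\mathrm{CZ}_\tau=1$. They are also nonzero in $H_1(N)$. For punctured spheres with such ends, (1) becomes
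$$\mathrm{ind}(u)=2c_\tau(u)-2. \tag{2}$$

**Step 2: a holomorphic plane.** Take $J$ standard on the $B_i$ and near $\ell_\infty$, cylindrical near $\partial N$, and generic elsewhere outside $N$. Choose $q\in\ell_\infty$ on no simple punctured sphere of index zero.

Stretch the neck along $\partial N$, following the line through $q$ and a fixed interior point of $N$. The limit is a building of genus zero. Its orbits have action at most $R$, so (2) applies.

Every nonconstant top level component has $c_\tau\ge1$. If it has punctures, this follows from (2) for the underlying simple curve, and if it is closed then $c_\tau\ge3$. By the choice of $q$, the component through $q$ has $c_\tau\ge2$. Since $\tau$ extends over $N$, these numbers add up to $3$. So there are at most two nonconstant top level components.

The domain of the building is a tree. If we cut it at an orbit, each side contains a nonconstant top level component, since otherwise the orbit would be null-homologous in $N$. The component through the point of $N$ has at least one end, because $N$ is exact. Hence there are exactly two top level components, and each has exactly one end.

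Let $P$ be the one not passing through $q$. It is a plane with $c_\tau(P)=1$. It misses $\ell_\infty$, because the total intersection number with $\ell_\infty$ is one.

Suppose $P$ is asymptotic to the $m$-fold cover of $e_\mp$. As $P$ lies in $\mathbb C^2$, we have $c_\tau(P)=\pm m\nu$, where $\nu$ is the winding number of $\tau$ along a $\theta$-circle. So $m=1$. By Stokes' theorem the area of $P$ is $\pm a-\epsilon$. This is positive, so the end is $e_-$ and $a>0$.

The plane $P$ is simple and is a limit of embedded curves, so it is embedded [Mc1].

**Step 3: attaching the disk.** Equip the negative end $(-\infty,0]\times\partial N$ with the form $d(\varphi(t)\alpha)$. Here $\varphi'>0$, $\varphi=e^t$ near $0$, and $\varphi=1-\delta+1/|t|$ near $-\infty$. This form is compatible with $J$. It identifies the end symplectically with $N\setminus N_\delta$, where $N_\delta$ is $N$ contracted by the factor $1-\delta$ along the Liouville flow.

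Near its puncture, $P$ is the graph of a section over the trivial cylinder, of $C^1$-size $O(e^{ct})$ with $c>0$. Cut this section off on a unit interval far down the end. The area form on the new graph is $\epsilon\varphi'(t)+O(e^{ct})$, so the graph is still symplectic. The modified plane ends in the annulus $\{z=0\}$. Continue it along this annulus, through $N_\delta$, up to $p=0$.

The result is an embedded symplectic disk $\Delta$ of area $a$. It meets the hypersurface $\{p=0,\ \pi|z|^2\le(1-\delta)M''\}$ only along its boundary. Since $c_\tau(\Delta)=1=\chi(\Delta)$, the normal framing $\partial_x$ extends over $\Delta$. The symplectic neighborhood theorem therefore extends the coordinates $(r=a+p,\theta,z)$ from a collar of $\partial\Delta$ to a neighborhood of $D(a)\times\{0\}$.

For small $\delta$, a square of area $M'$ embeds in the interior of $D((1-\delta)M'')$, preserving area and the origin. This gives the embedding of a neighborhood of $\Gamma(a,M')$.

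Finally, if $P$ met the ball of capacity $b_i'$, the monotonicity inequality in $B_i$ would give it area at least $(\sqrt{b_i}-\sqrt{b_i'})^2\ge a$. This is impossible. ∎

### 4.2. Linking numbers

Suppose that a neighborhood of $\Gamma(a,M)$ is embedded in $B^4(R)\setminus\bigcup B_i$, and use its coordinates $(w,z)$. Choose $\epsilon>0$, an open square $Q^+\supset Q$ and a small open square $Q_0\ni0$, so that the neighborhood contains the closures of the disjoint open sets
$$\mathcal N=\{|r-a|<2\epsilon\}\times Q^+,\qquad \mathcal H=\{r<a-2\epsilon\}\times Q_0.$$
Let $A=\{|r-a|\le\epsilon\}$ in the $w$-plane.

For $T>0$, choose a rotation invariant complex structure $j_T$ on the $w$-plane for which
$$\zeta=\sigma+i\theta,\qquad \sigma=T(r-a)/\epsilon\in[-T,T],$$
is holomorphic on $A$. Let $J_T$ equal $j_T\oplus i$ near the closure of $\mathcal N\cup\mathcal H$, and be standard on the $B_i$ and near $\ell_\infty$. On $A\times Q$ we have
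$$\omega=\tfrac{\epsilon}{T}\,d\sigma\wedge d\theta+dx\wedge dy.$$

Fix $E>0$ and put $\eta=E/\sqrt{\epsilon T}$. We take $T$ so large that $\eta^2<M$. In this subsection $C$ is a $J_T$-cycle of area at most $E$.

Let $\gamma_{\sigma,z}$ be the $\theta$-circle at level $\sigma$ over $z\in Q$. If it misses $C$, let $\mathrm{lk}(C,\gamma_{\sigma,z})$ be the intersection number of $C$ with any $2$-chain in $B^4(R)$ that it bounds. This integer is locally constant in $(C,\sigma,z)$ wherever it is defined.

**Lemma 4.2.** *There are a level $\sigma$ and sets $I_x,I_y\subset\mathbb R$, each of measure at most $\eta$, such that $\mathrm{lk}(C,\gamma_{\sigma,z})$ is defined and constant on*
$$G=\{x+iy\in Q:\ x\notin I_x\ \text{ or }\ y\notin I_y\}.$$
*In particular $|Q\setminus G|\le\eta^2$.*

*Proof.* Differentiating in local holomorphic parameters on $C\cap(A\times Q)$, we have
$$\int|z'|^2\le E,\qquad \int|\zeta'|^2\le ET/\epsilon.$$
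Let $K_\sigma\subset Q$ be the projection of the part of $C$ at level $\sigma$. Discard the finitely many levels containing a component on which $\zeta$ is constant. The coarea formula and the Cauchy–Schwarz inequality give
$$\int_{-T}^T\mathrm{length}(K_\sigma)\,d\sigma\le\int|z'|\,|\zeta'|\le E\sqrt{T/\epsilon}.$$
So some $K_\sigma$ has length at most $\eta$.

Let $I_x,I_y$ be its projections to the two axes. Then $G$ misses $K_\sigma$. It is a union of full horizontal and full vertical segments of $Q$, and both kinds occur. So $G$ is connected. ∎

Define the relatively open set
$$F(C)=\{z\in Q:\ (A\times\{z\})\cap C=\emptyset\}.$$
Its complement is the projection of $C\cap(A\times Q)$, so
$$|F(C)|\ge M-\mathrm{area}(C\cap\mathcal N). \tag{3}$$
On $F(C)$ the linking number does not depend on $\sigma$. Let $F_0(C)$ be the subset where it vanishes, and let $F_1(C)$ be the rest.

If $C'$ is close enough to $C$, any given compact subset of $F_i(C)$ lies in $F_i(C')$. Hence
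$$|F_0(C)|\ \text{ and }\ |F_1(C)|\ \text{ are lower semicontinuous in } C. \tag{4}$$

Call $C$ *unlinked* if $|F_0(C)|>\eta^2$. In that case $F_0(C)$ meets $G$, so the constant in Lemma 4.2 is zero. Consequently
$$C\text{ unlinked}\ \Longrightarrow\ |F_1(C)|\le\eta^2. \tag{5}$$

**Lemma 4.3.** *Fix distinct points $z_1,\dots,z_l\in Q_0$, and let $\eta$ be sufficiently small in terms of these points and $Q_0$. If $C$ is unlinked and passes through $j$ of the points $(0,z_i)$, then*
$$\mathrm{area}(C\cap\mathcal H)\ge j(a-2\epsilon).$$

*Proof.* Take $\sigma$ and $G$ from Lemma 4.2, and let $D_\sigma$ be the closed disk in the $w$-plane bounded by level $\sigma$. As $\eta$ is small, there are disjoint closed rectangles $R_i\subset Q_0$ with $z_i\in\mathrm{int}\,R_i$ and $\partial R_i\subset G$.

For $z\in\partial R_i$, the holomorphic disk $D_\sigma\times\{z\}$ has boundary disjoint from $C$, and its intersection number with $C$ is zero. By positivity of intersections it is disjoint from $C$.

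Therefore the part of $C$ in $\mathrm{int}(D_\sigma\times R_i)$ projects properly to $\mathrm{int}\,D_\sigma$. Its fibers are compact analytic subsets of a rectangle, hence finite. If $(0,z_i)\in C$, this part is nonempty, so it is a branched covering of $\mathrm{int}\,D_\sigma$. It then has area at least $a-2\epsilon$ over $\{r<a-2\epsilon\}$. ∎

### 4.3. The main estimate

Fix a sequence of labels in $\{0,1,\dots,n\}$. Let $j(k)$ be the number of zeros among its first $k$ terms. For $i\ge1$, let $m_i(k)$ be the largest integer $m\geq 0$ such that at least $m(m+1)/2$ of the first $k$ terms equal $i$. Put
$$f(k)=a\,j(k)+\sum_{i=1}^n b_i\,m_i(k).$$

**Proposition 4.4.** *Suppose that a neighborhood of $\Gamma(a,M)$ embeds symplectically in $B^4(R)\setminus\bigcup B_i$. If $d_0R<f(k_{d_0-1})$, then*
$$M\le\max_{1\le d\le d_0}\{dR-f(k_{d-1})\}.$$

*Proof.* Suppose not. Put $f_\epsilon(k)=f(k)-2\epsilon j(k)-n\epsilon$. Choose $\epsilon$ as in subsection 4.2, and $\kappa>0$, so small that
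$$dR-f_\epsilon(k_{d-1})\le M-\kappa\quad(1\le d\le d_0),\qquad d_0R<f_\epsilon(k_{d_0-1}). \tag{6}$$

**The target points.** Choose distinct points $y_1,\dots,y_{k_{d_0}}$ according to the labels. For the label $0$, take a new point $(0,z)$ with $z\in Q_0$. For the label $i\ge1$, take the next point of the grid of Lemma 3.2 in $B_i$, listed by increasing $u+v$. The grid size is chosen to work for all the multiplicities that occur.

Let $E=d_0R$. Take $T$ so large that $2\eta^2<\kappa$ and Lemma 4.3 applies. Lemmas 3.2 and 4.3 show that an unlinked cycle through $y_1,\dots,y_k$ has area at least $f_\epsilon(k)$ in $\mathcal H\cup\bigcup B_i$.

**The path of constraints.** Choose distinct complex lines $\ell_1,\dots,\ell_{d_0}$ close to $\ell_\infty$. They are $J_T$-holomorphic, and they miss a smaller ball containing $\mathcal N$, $\mathcal H$ and the $B_i$. Mark $d+1$ points on $\ell_d$, none of them on another of these lines. There are $k_{d_0}$ marked points in all.

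Move the marked points in $d_0$ stages, keeping them distinct. In stage $d$, the points of $\ell_d$ travel to $y_{k_{d-1}+1},\dots,y_{k_d}$, and all the others stay fixed. Let $\mathcal C$ be the connected set given by Lemma 3.1 for this path, in degree $d_0$.

Let $(t,C)\in\mathcal C$, with $t$ in stage $d$. Since $C$ meets $\ell_{d_0}$ in $d_0+1$ points, it contains $\ell_{d_0}$. Repeating this argument on the residual cycle gives
$$C=C'+\ell_{d+1}+\dots+\ell_{d_0},\qquad \deg C'=d.$$
Only $C'$ meets $\mathcal N\cup\mathcal H\cup\bigcup B_i$, and it passes through $y_1,\dots,y_{k_{d-1}}$. If $C$ is unlinked, it follows that
$$\mathrm{area}(C\cap\mathcal N)\le dR-f_\epsilon(k_{d-1})\le M-\kappa. \tag{7}$$

**Every cycle in $\mathcal C$ is unlinked.** At $t=0$ the same argument gives $C=\ell_1+\dots+\ell_{d_0}$, which is unlinked. By (4), being unlinked is an open condition.

To see that it is closed in $\mathcal C$, let $(t,C)$ be a limit of pairs with unlinked cycles. By (7) and lower semicontinuity of area, $\mathrm{area}(C\cap\mathcal N)\le M-\kappa$. So $|F(C)|\ge\kappa$ by (3). By (4) and (5), $|F_1(C)|\le\eta^2$. Hence
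$$|F_0(C)|\ge\kappa-\eta^2>\eta^2,$$
and $C$ is unlinked. Since $\mathcal C$ is connected, the claim follows.

Finally, $\mathcal C$ contains a pair in stage $d_0$. For this pair, (6) and (7) make $\mathrm{area}(C\cap\mathcal N)$ negative, a contradiction. ∎

### 4.4. Proof of Theorem 2.2

If $M\le R$ there is nothing to prove, since $\mathsf m(a,R)\ge R$. Otherwise Proposition 4.1 gives $a>0$ and an embedding of a neighborhood of $\Gamma(a,M')$ for each $M'<M$.

Apply Proposition 4.4 with $n=0$, so that $f(k)=ak$. As $k_{d-1}$ grows quadratically, a suitable $d_0$ exists, and we get $M'\le\mathsf m(a,R)$. The last assertion follows from the upper bound for $\mathsf m$ in Section 1. ∎

### 4.5. Proof of Theorem 2.3

**Upper bound.** Choose $R$ with $\overline X\subset B^4(R)$, and let $\delta>0$. By Vitali's covering theorem there are finitely many disjoint closed round balls in $B^4(R)\setminus\overline X$ with the following property. After shrinking them slightly to capacities $b_i$,
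$$V:=\frac{R^2}2-\sum_i\frac{b_i^2}2<\mathrm{Vol}(X)+\delta.$$

Let $Y\subset X$ be periodic, with small action $a>0$ and area $M>R$. By Proposition 4.1, for each $M'<M$ a neighborhood of $\Gamma(a,M')$ embeds in the complement of the shrunken balls.

Give the $l$-th occurrence of the label $0$ the time $\sqrt{l/V}$. For $i\geq 1$, give the $l$-th occurrence of the label $i$ the time $\sqrt{2l}/b_i$. List all the labels in order of time. At most $t^2R^2/2$ of them have time at most $t$.

For $d\ge2$ put $t=d/R$. Since $d^2/2\le k_{d-1}$, the first $k_{d-1}$ labels include all those of time at most $t$. Thus
$$j(k_{d-1})\ge t^2V-1,\qquad m_i(k_{d-1})\ge tb_i-2,$$
and so
$$dR-f(k_{d-1})\le 2tV-at^2V+a+2\sum_i b_i\le \frac Va+a+2\sum_i b_i.$$
The middle expression is negative for large $d$, so Proposition 4.4 applies. It gives
$$M_X(a)\le\max\Big\{R,\ \frac Va+a+2\sum_ib_i\Big\}$$
for all small $a$. Hence $\limsup_{a\to0}aM_X(a)\le\mathrm{Vol}(X)+\delta$.

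**Lower bound.** We use Schlenk's theorem [Sc, Theorem 3]. In a connected symplectic manifold of finite volume, the supremum of the volume fractions filled by an embedded dilate of $D(1)\times D(x)$ tends to $1$ as $x\to\infty$.

So for small $a$, a neighborhood of $D(a)\times D(M)$ with $aM=(1-\delta)\mathrm{Vol}(X)$ embeds symplectically in $X$. The image of $S^1(a)\times D(M)$ is periodic, with action $a$ and area $M$. ∎

### 4.6. Proof of (I) in Theorem 2.5

Let $F$ be an embedded lift, with $\mathcal P(L_t)=(r,s(t))$, and fix $t_0$. A Hamiltonian diffeomorphism takes $L_{t_0}$ to $L(r,s(t_0))$. For $t$ near $t_0$, it takes $L_t$ to the graph of a closed one-form in a Weinstein neighborhood. That graph is Hamiltonian isotopic to the nearby product torus with the same periods.

By [Che], this product torus is $L(r,s(t))$. So near $t_0$ there is a fixed basis $e_1,e_2$ of $H_1(T^2)$ on which $\lambda|_{L_t}$ has periods $r$ and $s(t)$.

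Write $F^*\omega=dt\wedge\alpha_t$. Then $\alpha_t$ is closed, with periods $0$ and $s'(t)$. It has no zeros, because $\omega$ has rank two on a hypersurface. Thus $s'\ne0$, and a primitive of $\alpha_t/s'(t)$ fibers $L_t$ over $\mathbb R/\mathbb Z$ by circles in the class $\pm e_1$.

These circles are the characteristics. The image of $F$ is therefore periodic, with action $r$ and area $s_1-s_0$, and Theorem 2.2 applies. ∎

## 5. Construction of embedded lifts

We prove (II) in Theorem 2.5. Rolled up tori with different values of $r$ can pass through one another, because their circles in the $w$-plane are concentric and distinct.

**The tori before rolling.** Choose a function $h(w)$ supported in $\mathrm{int}\,D(3)$, with $|h|\le2$, whose time-one map displaces $D(1)$. Choose $\chi(x)$ equal to $1$ for $x\le1$ and to $0$ for $x\ge4$, with $|\chi'|\le\frac12$. The time-one map $\Phi$ of the Hamiltonian $\chi(x)h(w)$ preserves $x$, sends $w$ to $\phi_h^{\chi(x)}(w)$, and changes $y$ by at most $1$.

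Let $g$ be smooth and strictly decreasing, with $1<g<\frac72$, $g(4)=3$ and $g(5)<2$. Let $\beta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\beta(x)=x$ near $0$ and $\beta=1$ on $[1,\infty)$. For $\xi\ge5$ consider the smooth disk
$$S_\xi=\{0\le x\le\xi+1,\ \ y^2\le g(x)^2\beta(x)\beta(\xi+1-x)\}.$$
Over $1\le x\le\xi$ its boundary is $|y|=g(x)$. Its area is less than $42$ at $\xi=5$, and it increases to infinity with positive derivative.

Define $\xi(t)$ by $\mathrm{area}(S_{\xi(t)})=s(t)$, and put
$$K_t=\Phi\big(S^1(r(t))\times\partial S_{\xi(t)}\big).$$
Since $r'\ne0$, these tori sweep out an embedded hypersurface $K\subset D(3)\times\{|y|<\frac92\}$.

**Rolling.** For $\ell\ge5$ define the symplectic immersion
$$\Psi_\ell(w,x+iy)=\Big(w,\ \sqrt{\big(\ell(\tfrac92-y)+1\big)/\pi}\ e^{2\pi ix/\ell}\Big).$$
It identifies two points exactly when they differ by a multiple of $\ell$ in $x$.

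We claim that $\Psi_\ell$ is injective on $K$. Suppose that $(w,x+iy)\in K_t$ and $(w,x+k\ell+iy)\in K_{t'}$, with $k\ge1$. The second point lies where $\Phi$ is the identity, so
$$\pi|w|^2=r(t')\le1,\qquad |y|\le g(x+k\ell)<2.$$
There are three cases for the first point.

- If $x\le1$, then $w\in\phi_h^1(D(1))$, which is disjoint from $D(1)$.
- If $1\le x\le4$, then $|y|\ge g(x)-1\ge2$.
- If $x\ge4$, then $\pi|w|^2=r(t)$, so $t=t'$. Then $x\le\xi(t)+1-\ell<\xi(t)$, and hence $|y|=g(x)>g(x+k\ell)$.

Each case is a contradiction, which proves the claim.

So $\Psi_5(K)$ is an embedded hypersurface in $D(3)\times D(46)\subset B^4(50)$.

**The Hamiltonian isotopy class.** Fix $t$. As $\ell$ varies, the tori $\Psi_\ell(K_t)$ form a Lagrangian isotopy. Its periods are constant, because the domain of $\Psi_\ell$ is simply connected. Hence it is a Hamiltonian isotopy [Cha].

For large $\ell$, the map $\Psi_\ell$ embeds the product of a disk and a rectangle containing $K_t$. It therefore agrees near $K_t$ with a Hamiltonian diffeomorphism. Since $K_t$ is Hamiltonian isotopic to $L(r(t),s(t))$, so is $\Psi_5(K_t)$. ∎

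## 6. Obstructions to symplectic embeddings, and chords

### 6.1. Proof of Corollary 2.6

The hypersurface $\mu^{-1}(\{a\}\times(s_0,s_0+M))$ is periodic, with action $a$ and area $M$. A Hamiltonian diffeomorphism preserves both numbers, so Theorem 2.2 applies. ∎

If $X_\Omega$ is simply connected, as in Example 2.7, the action is preserved by every symplectic embedding of $X_\Omega$. The same bound then holds for all such embeddings.

### 6.2. Proof of Corollary 2.8

Suppose that $\phi_H^t(\Lambda)$ misses $\Lambda$ for all $t\in(0,T]$. Then the map
$$\Lambda\times[0,T]\to B^4(R),\qquad (\theta,h,t)\mapsto\phi_H^t(\theta,h)$$
is injective. It is an immersion, because $\Lambda$ is Lagrangian and $dH|_\Lambda\ne0$, so that $X_H$ is nowhere tangent to $\Lambda$.

The pullback of $\omega$ is $\pm\,dh\wedge dt$. The image is therefore periodic, with action $a$ and area $T(h_1-h_0)$. This contradicts Theorem 2.2. ∎
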